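\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\sq}[1]{\mathbin{\square^{#1}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\allowdisplaybreaks

\begin{document}

\title{Partial corepresentations and the cofree bialgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alves, Batista, Castro, Quadros and Vercruysse that the coalgebra $H^{par}$, whose comodules are the regular partial comodules of a Hopf algebra $H$, is a Hopf coalgebroid. The whole structure is obtained by restriction from the cofree bialgebra on the algebra $H$. The proof applies to every Hopf algebra with bijective antipode over a field, without assuming that its finite dual is dense. We also correct the accompanying assertion that the comodule category is closed monoidal, which fails for Sweedler's Hopf algebra.
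\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Partial symmetries can be described by inverse semigroups or by groupoids, and it is easy to pass from the first description to the second. Given an inverse semigroup, one keeps the product $st$ only when $s^*s=tt^*$, and the result is a groupoid \cite{Law}. Associativity needs no proof, because the partial product is the restriction of a total one. The aim of this paper is to use the same device for partial corepresentations of Hopf algebras.

Partial representations of a group are governed by an inverse semigroup \cite{Exel} and, for a finite group, by a groupoid algebra \cite{DEP}. For a Hopf algebra $H$ their role is taken by the Hopf algebroid $H_{par}$ of \cite{ABV}. The dual theory is due to Alves, Batista, Castro, Quadros and Vercruysse \cite{ABCQV}. They construct a coalgebra $H^{par}$ whose comodules are the regular partial $H$-comodules. Their main theorem states that $H^{par}$ is a Hopf coalgebroid whenever the antipode of $H$ is bijective.

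A direct verification is omitted in \cite{ABCQV} on account of its length. The proof given there assumes that $H^\circ$ is dense in $H^*$. It constructs a second universal coalgebra, a partial coaction on the base coalgebra, and an isomorphism of $H^{par}$ with a partial cosmash coproduct. It then pairs each structure map with the corresponding map of $(H^\circ)_{par}$ and invokes the theorem of \cite{ABV}. Later work has dealt with comonadicity of partial comodules \cite{BHV} and with the monoidal category of partial representations of a finite group \cite{ABM}, but we know of no other proof of this theorem.

Our starting point is that $H^{par}$ lies in the cofree coalgebra $B$ on $H$, and that $B$ is a \emph{bialgebra}, since $H$ is an algebra. The antipode of $H$ lifts to an anti-automorphism $\Ss$ of $B$. We show that both multiplications of $H^{par}$ are restrictions of the product of $B$, and that its units are given by $x_1\Ss(x_2)$ and $\Ss(x_1)x_2$. All the associativity, comultiplicativity and antipode axioms then become formal. What remains is, in essence, that $x_1\Ss(x_2)x_3=x$ and that products of composable elements stay in $H^{par}$. We derive these facts from two commutation rules. No pairing, cosmash coproduct or result on $H_{par}$ is used.

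Several ingredients are known, although we prove them here. The bialgebra $B$ goes back to Sweedler \cite{Sw}. The two rules are dual to relations in $H_{par}$ from \cite{ABV}, and Lemma~\ref{le:op} is a form of an observation of Saracco recorded in \cite{ABCQV}. The proofs of Theorem~\ref{th:comod} and Lemma~\ref{le:Pi}(i), and the displayed computations in Proposition~\ref{pr:product}, are shortened versions of arguments in \cite{ABCQV}. Linear forms of the identity $ss^*s=s$ also underlie the quantum inverse semigroups of \cite{ABB}.

Section~\ref{se:prelim} introduces $B$ and the two rules. In Section~\ref{se:universal} we construct $H^{par}$, identify its comodules and study its base coalgebras. The main theorem is Theorem~\ref{th:main}, proved in Section~\ref{se:main}. Section~\ref{se:monoidal} treats the consequence drawn in \cite{ABCQV}, that regular partial comodules form a closed monoidal category over the bicomodules of the base coalgebra $C$. The monoidal part holds as stated. Closedness is false in general, and we give a counterexample. We show that the two categories are both closed exactly when $C$ is cosemisimple, and we prove a dual form of closedness that needs no condition on $C$.

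\medskip
{\bf Notations.} We work over a field $k$, and $H$ is a Hopf algebra with antipode $S$. Identity maps are written $I$. In every coalgebra we write $\Delta(x)=x_1\ot x_2$ and $\Delta^n(x)=x_1\ot\cdots\ot x_n$. Summation signs in tensors are suppressed. In particular, ``$x\ot y\in K$'' refers to an arbitrary element $\sum_i x^i\ot y^i$ of $K$.

\section{Algebraic preliminaries}\label{se:prelim}

\subsection{The cofree bialgebra}

Let $(B,p)$ be the cofree coalgebra on the vector space $H$ \cite[Section 6.4]{Sw}. Thus $p:B\to H$ is linear, and every linear map $u$ from a coalgebra $D$ to $H$ has a unique \emph{lift}, that is, a coalgebra morphism $\bar u:D\to B$ with $p\bar u=u$. Using $D^{cop}$, we see that $u$ also has a unique \emph{anti-lift}, which is an anti-coalgebra morphism. Put $p_n=p^{\ot n}\Delta^n:B\to H^{\ot n}$, with $p_0=\epsilon$. We use freely that, over a field, tensor products of jointly injective families of linear maps are jointly injective.

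\begin{lemma}\label{le:B}
\begin{enumerate}[(i)]
\item The maps $p_n$, $n\ge0$, are jointly injective.
\item $B$ is a bialgebra in such a way that every $p_n$ is an algebra morphism.
\item If $S$ is bijective, the anti-lift $\Ss$ of $Sp$ is an anti-automorphism of $B$, both as an algebra and as a coalgebra, and $p\Ss^{-1}=S^{-1}p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. Since $(p_m\ot p_n)\Delta=p_{m+n}$, the space $J=\bigcap_n\ker p_n$ is a coideal. The projection $B\to B/J$, followed by the lift of the induced map $B/J\to H$, is a lift of $p$. It is therefore the identity, and $J=0$.

\ul{(ii)}. Take as product the lift of $x\ot y\mapsto p(x)p(y)$, and as unit the lift of the unit $k\to H$. These are coalgebra morphisms, so $p_n(xy)=p_n(x)p_n(y)$ and $p_n(1)=1$. The algebra axioms follow from (i).

\ul{(iii)}. The anti-lift of $S^{-1}p$ is inverse to $\Ss$, by uniqueness of lifts. The maps $x\ot y\mapsto\Ss(xy)$ and $x\ot y\mapsto\Ss(y)\Ss(x)$ are anti-lifts of the same map, so they agree.
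\end{proof}

\subsection{Partial corepresentations}

For a coalgebra $D$ and a linear map $u:D\to H$, put $e(x)=u(x_1)Su(x_2)$.

\begin{definition}[\cite{ABCQV}]
The map $u$ is a \emph{partial corepresentation} if, for all $x\in D$,
\begin{align}
\epsilon u(x)&=\epsilon(x),\tag{PC1}\label{PC1}\\
u(x_1)_1\ot u(x_1)_2\,Su(x_2)&=u(x_1)\ot e(x_2),\tag{PC2}\label{PC2}\\
u(x_1)S(u(x_2)_1)\ot u(x_2)_2&=e(x_1)\ot u(x_2).\tag{PC3}\label{PC3}
\end{align}
\end{definition}

\begin{lemma}\label{le:rules}
A map $u$ satisfying \eqref{PC1} is a partial corepresentation if and only if
\begin{align}
u(x_1)\ot u(x_2)&=e(x_1)u(x_2)_1\ot u(x_2)_2,\tag{R1}\label{R1}\\
u(x_1)\ot e(x_2)&=e(x_1)_1u(x_2)\ot e(x_1)_2\tag{R2}\label{R2}
\end{align}
for all $x\in D$. In that case
\begin{equation}\label{eq:eu}
e(x_1)u(x_2)=u(x).
\end{equation}
\end{lemma}

\begin{proof}
The bijection $h\ot h'\mapsto hh'_1\ot h'_2$ of $H\ot H$ turns \eqref{PC3} into \eqref{R1}. If \eqref{R1} holds, apply $h\ot h'\mapsto h_1\ot h_2S(h')$ to it. This shows that the left side of \eqref{PC2} equals the right side of \eqref{R2}, so these two conditions are then equivalent. For \eqref{eq:eu}, apply $I\ot\epsilon$ to \eqref{R1}.
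\end{proof}

\begin{lemma}\label{le:op}
Let $S$ be bijective. If $u:D\to H$ is a partial corepresentation, then so are $u:D\to H^{op}$ and $S^{\pm1}u:D^{cop}\to H$.
\end{lemma}

\begin{proof}
Put $\wt e(x)=Su(x_1)u(x_2)$. Applying $h\ot h'\mapsto S(h)h'$ to \eqref{PC2} gives $Su(x)=Su(x_1)e(x_2)$. Hence \eqref{R1} yields
\begin{equation}\label{eq:PC5}
\wt e(x_1)\ot u(x_2)=Su(x_1)\,u(x_2)_1\ot u(x_2)_2 .
\end{equation}
By \eqref{eq:eu} and \eqref{PC2}, we have $u(x_1)\ot u(x_2)=u(x_1)\ot e(x_2)u(x_3)=u(x_1)_1\ot u(x_1)_2\,\wt e(x_2)$. Applying $h\ot h'\mapsto h_1\ot S(h_2)h'$, we obtain
\begin{equation}\label{eq:PC4}
u(x_1)_1\ot S(u(x_1)_2)u(x_2)=u(x_1)\ot\wt e(x_2).
\end{equation}
The antipode of $H^{op}$ is $S^{-1}$. Applying $I\ot S^{-1}$ to \eqref{eq:PC4} and $S^{-1}\ot I$ to \eqref{eq:PC5} gives \eqref{PC2} and \eqref{PC3} for $u:D\to H^{op}$. With their tensor factors flipped, \eqref{eq:PC5} and \eqref{eq:PC4} are \eqref{PC2} and \eqref{PC3} for $u:D^{cop}\to H^{op,cop}$. Finally, $S^{\pm1}:H^{op,cop}\to H$ are Hopf algebra isomorphisms.
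\end{proof}

\section{The universal coalgebra}\label{se:universal}

\subsection{Regular partial comodules}

Let $H^{par}$ be the sum of all subcoalgebras of $B$ on which $p$ is a partial corepresentation. We abbreviate $P=H^{par}$. The axioms are linear in $x$, and they hold for $u$ at $x$ exactly when they hold for $p$ at $\bar u(x)$. So $P$ has the following universal property: \emph{a linear map $u:D\to H$ is a partial corepresentation if and only if $\bar u(D)\subseteq P$.}

For a linear map $\delta:M\to M\ot H$, put $\delta^0=I$ and $\delta^{n+1}=(\delta\ot I)\delta^n$. One calls $(M,\delta)$ a \emph{partial comodule} if $(I\ot\epsilon)\delta=I$ and, writing $\delta^2(v)=v'\ot a\ot b$ and $\delta^3(v)=v''\ot f\ot g\ot h$ for $v\in M$,
\[
v'\ot a_1\ot a_2S(b)=v''\ot f\ot gS(h),\qquad v'\ot aS(b_1)\ot b_2=v''\ot fS(g)\ot h .
\]
Morphisms are linear maps commuting with $\delta$. A partial comodule is \emph{regular} if it is the sum of its finite dimensional partial subcomodules.

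\begin{theorem}\label{th:comod}
For any Hopf algebra $H$, the assignment $(M,\hat\delta)\mapsto(M,(I\ot p)\hat\delta)$ is an isomorphism from the category of right $H^{par}$-comodules to the category of regular partial $H$-comodules.
\end{theorem}

\begin{proof}
If $\delta=(I\ot p)\hat\delta$, then $\delta^n=(I\ot p_n)\hat\delta$. Hence $(M,\delta)$ is a partial comodule, and it is regular because comodules are locally finite. The same formula and Lemma~\ref{le:B}(i) show that a linear map commutes with $\delta$ if and only if it commutes with $\hat\delta$. So the functor is fully faithful and injective on objects.

Let $(M,\delta)$ be a partial comodule with finite basis $m^i$, and write $\delta(m^j)=\sum_i m^i\ot h^{ij}$. Its axioms say that $c^{ij}\mapsto h^{ij}$ is a partial corepresentation on the matrix coalgebra, where $\Delta(c^{ij})=\sum_l c^{il}\ot c^{lj}$. The lift of this map defines a $P$-coaction inducing $\delta$. A regular partial comodule is a directed union of finite dimensional ones, whose $P$-coactions are compatible by fullness.
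\end{proof}

\subsection{The base coalgebras}

From now on $S$ is bijective. By Lemma~\ref{le:op}, $\Ss(P)=P$. Define maps $B\to H$ by
\[
E(x)=p(x_1)Sp(x_2),\qquad \wt E(x)=Sp(x_1)p(x_2),\qquad T(x)=S^{-1}\wt E(x)=S^{-1}p(x_2)\,p(x_1).
\]
Let $\alpha$ and $\wt\alpha$ be the lifts of $E$ and $\wt E$, and put $\beta=\alpha\Ss^{-1}$ and $\wt\beta=\wt\alpha\Ss^{-1}$. Since $E\Ss^{\pm1}=S^{\pm1}\wt E$, uniqueness of anti-lifts gives $\alpha\Ss^{\pm1}=\Ss^{\pm1}\wt\alpha$. Therefore
\begin{equation}\label{eq:ab}
\beta\Ss=\alpha=\Ss\wt\beta,\qquad \wt\beta\Ss=\wt\alpha=\Ss\beta,\qquad \wt\alpha\Ss=\Ss\alpha ,
\end{equation}
and $\beta$ is the anti-lift of $T$. The \emph{base coalgebras} are $C=\alpha(P)=\beta(P)$ and $\wt C=\wt\alpha(P)=\wt\beta(P)$. They are anti-isomorphic, since $\Ss(C)=\wt C$.

\begin{remark}\label{re:op}
Replacing $H$ by $H^{op}$ does not change the coalgebra $B$ or the map $p$. By Lemma~\ref{le:op} it does not change $P$ either. It reverses the product of $B$, inverts $\Ss$, and exchanges $E$ with $T$. Hence it replaces $\alpha,\beta$ by $r\beta,r\alpha$, where the involution $r$ is the anti-lift of $p$. We mark with ``op'' an identity applied to $H^{op}$.
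\end{remark}

For $x\in P$, put $\Pi(x)=x_1\Ss(x_2)\in B$. Then $\epsilon\Pi=\epsilon$, $p\Pi=E$ and
\begin{equation}\label{eq:DPi}
\Delta\Pi(x)=x_1\Ss(x_3)\ot\Pi(x_2).
\end{equation}

\begin{lemma}\label{le:Pi}
\begin{enumerate}[(i)]
\item $\alpha(x_1)\ot\beta(x_2)=\alpha(x_2)\ot\beta(x_1)$ for all $x\in P$.
\item There is a unique linear map $\eta_L:C\to B$ with $\eta_L\alpha=\Pi$ on $P$.
\item $x_1\Ss(x_2)x_3=x=x_3\Ss^{-1}(x_2)x_1$ for all $x\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using \eqref{R2} $n$ times, we find in the algebra $H^{\ot(n+1)}$ that
\begin{equation}\label{eq:star}
p_n(x_1)\ot E(x_2)=\Delta^{n+1}(E(x_1))\,(p_n(x_2)\ot1).
\end{equation}

\ul{(i)}. Take $n=2$ and apply $h\ot h'\ot h''\mapsto h''\ot S^{-1}(h')h$. The result is $E(x_2)\ot T(x_1)=E(x_1)\ot T(x_2)$. Making this exchange $mn$ times shows that the two sides of (i) agree under $p_m\ot p_n$.

\ul{(ii)}. By \eqref{eq:DPi} and \eqref{eq:star},
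\begin{equation}\label{eq:rec}
p_{n+1}\Pi(x)=p_n(x_1)\,p_n\Ss(x_3)\ot E(x_2)=\Delta^{n+1}(E(x_1))\,(p_n\Pi(x_2)\ot1).
\end{equation}
Since $E=p\alpha$ and $\alpha$ is a coalgebra morphism, it follows by induction that every $p_n\Pi$ factors through $\alpha$. So $\Pi$ vanishes on $P\cap\ker\alpha$.

\ul{(iii)}. We show that $p_n(\Pi(x_1)x_2)=p_n(x)$, which is clear for $n=0$. Using in turn \eqref{eq:rec}, the induction hypothesis, \eqref{eq:star} and \eqref{eq:eu}, we get
\begin{align*}
p_{n+1}(\Pi(x_1)x_2)&=\Delta^{n+1}(E(x_1))\,\bigl(p_n(\Pi(x_2)x_3)\ot p(x_4)\bigr)\\
&=\Delta^{n+1}(E(x_1))\,\bigl(p_n(x_2)\ot p(x_3)\bigr)=p_n(x_1)\ot E(x_2)p(x_3)=p_{n+1}(x).
\end{align*}
The second identity of (iii) is the first one for $H^{op}$.
\end{proof}

\section{$H^{par}$ as a Hopf coalgebroid}\label{se:main}

\subsection{Hopf coalgebroids}

We recall the definitions from \cite{BM,Bal,ABCQV}. A \emph{left bicoalgebroid} $(\Hh,C,\alpha,\beta,\mu_L,\eta_L)$ consists of two coalgebras and four maps with the following properties.
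\begin{enumerate}[label=(BC\arabic*)]
\item $\alpha:\Hh\to C$ is a coalgebra morphism, $\beta:\Hh\to C$ is an anti-coalgebra morphism, and $\alpha(x_1)\ot\beta(x_2)=\alpha(x_2)\ot\beta(x_1)$. Thus $\Hh$ is a $C$-bicomodule by $\lambda(x)=\alpha(x_1)\ot x_2$ and $\rho(x)=x_2\ot\beta(x_1)$.
\item $\mu_L:\Hh\sq{C}\Hh\to\Hh$ and $\eta_L:C\to\Hh$ make $\Hh$ an associative unital algebra in the monoidal category of $C$-bicomodules.
\item For $x\ot y\in\Hh\sq{C}\Hh$, one has $\epsilon\mu_L(x\ot y)=\epsilon(x)\epsilon(y)$ and
\begin{align}
\mu_L(x_1\ot y)\ot\beta(x_2)&=\mu_L(x\ot y_1)\ot\alpha(y_2),\label{eq:Tak}\\
\Delta\mu_L(x\ot y)&=\mu_L(x_1\ot y_1)\ot\mu_L(x_2\ot y_2).\notag
\end{align}
\item $\epsilon\eta_L=\epsilon$ and $\Delta\eta_L=(I\ot\eta_L\alpha)\Delta\eta_L=(I\ot\eta_L\beta)\Delta\eta_L$.
\end{enumerate}
In the language of \cite{ABCQV}, axiom (BC3) says that $\mu_L$ induces a coalgebra morphism on the B\'alint product.

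A \emph{right bicoalgebroid} $(\Hh,\wt C,\wt\alpha,\wt\beta,\mu_R,\eta_R)$ is the mirror image: it becomes a left bicoalgebroid when both comultiplications and the order of the arguments of $\mu_R$ are reversed. Its coactions are $\wt\lambda(x)=\wt\beta(x_2)\ot x_1$ and $\wt\rho(x)=x_1\ot\wt\alpha(x_2)$.

\begin{definition}
A \emph{Hopf coalgebroid} is a coalgebra $\Hh$ with a left and a right bicoalgebroid structure, over anti-isomorphic coalgebras $C$ and $\wt C$, and an anti-coalgebra morphism $\Ss:\Hh\to\Hh$, such that
\begin{enumerate}[(a)]
\item $\wt\beta\eta_L\alpha=\wt\beta$, \ $\wt\alpha\eta_L\beta=\wt\alpha$, \ $\beta\eta_R\wt\alpha=\beta$ \ and \ $\alpha\eta_R\wt\beta=\alpha$;
\item $\mu_R(\mu_L\sq{\wt C}I)=\mu_L(I\sq{C}\mu_R)$ and $\mu_R(I\sq{\wt C}\mu_L)=\mu_L(\mu_R\sq{C}I)$;
\item $\beta(\Ss(x)_1)\ot\Ss(x)_2\ot\wt\beta(\Ss(x)_3)=\alpha(x_3)\ot\Ss(x_2)\ot\wt\alpha(x_1)$;
\item $\mu_L(\Ss\ot I)\Delta=\eta_R\wt\alpha$ and $\mu_R(I\ot\Ss)\Delta=\eta_L\alpha$.
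\end{enumerate}
\end{definition}

\subsection{The restricted product}

The two spaces of composable tensors are
\begin{align*}
K=P\sq{C}P&=\{x\ot y\in P\ot P\mid x_2\ot\beta(x_1)\ot y=x\ot\alpha(y_1)\ot y_2\},\\
\wt K=P\sq{\wt C}P&=\{x\ot y\in P\ot P\mid x_1\ot\wt\alpha(x_2)\ot y=x\ot\wt\beta(y_2)\ot y_1\}.
\end{align*}

\begin{proposition}\label{pr:product}
Let $L$ be $K$ or $\wt K$, and let $x\ot y\in L$. With products taken in $B$, we have:
\begin{enumerate}[(i)]
\item $(x_1\ot y_1)\ot x_2y_2\in L\ot B$ and $x_1y_1\ot(x_2\ot y_2)\in B\ot L$;
\item $xy\in P$;
\item $\gamma(xy)=\gamma(x)\epsilon(y)$ for $\gamma=\alpha,\wt\beta$, and $\gamma(xy)=\epsilon(x)\gamma(y)$ for $\gamma=\beta,\wt\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:ab}, the map $x\ot y\mapsto\Ss(y)\ot\Ss(x)$ carries $K$ onto $\wt K$, and the assertions for $K$ to those for $\wt K$. So we take $L=K$.

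We first claim that a tensor $x\ot y\in P\ot P$ lies in $K$ if and only if
\begin{equation}\label{eq:K}
x_2\ot T(x_1)\ot y=x\ot E(y_1)\ot y_2 .
\end{equation}
Necessity follows by applying $p$. For the converse, define operators $T_\varphi(x)=\varphi(T(x_1))x_2$ and $E_\varphi(y)=\varphi(E(y_1))y_2$ on $P$, for $\varphi\in H^*$. Then \eqref{eq:K} says that $T_\varphi\ot I$ and $I\ot E_\varphi$ agree on $x\ot y$. Operators on different factors commute, so $T_{\varphi^1}\cdots T_{\varphi^n}\ot I$ and $I\ot E_{\varphi^n}\cdots E_{\varphi^1}$ also agree on $x\ot y$. This is the defining equation of $K$, with $(\varphi^1\ot\cdots\ot\varphi^n)p_n$ applied to its middle factor. The claim follows from Lemma~\ref{le:B}(i).

\ul{(i)}. Applying $\Delta$ to the outer factors of the defining equation of $K$ gives
\begin{equation}\label{eq:coideal}
(x_1\ot y_1)\ot(x_2\ot y_2)\in K\ot P\ot P,
\end{equation}
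and hence the first assertion. Next,
\begin{align*}
p(x)p(y_1)\ot E(y_2)&\overset{\eqref{R2}}{=}p(x)E(y_1)_1p(y_2)\ot E(y_1)_2\\
&\overset{\eqref{eq:K}}{=}p(x_2)T(x_1)_1p(y)\ot T(x_1)_2\overset{\eqref{R2}^{op}}{=}p(x_1)p(y)\ot T(x_2).
\end{align*}
Apply this identity to the first bracket in \eqref{eq:coideal}. By the criterion \eqref{eq:K}, the result says that $p(x_1y_1)\ot(x_2\ot y_2)\in H\ot K$. Iterating, we get $p_n(x_1y_1)\ot(x_2\ot y_2)\in H^{\ot n}\ot K$ for all $n$. The second assertion follows, since the maps $p_n\ot I$ are jointly injective on $B\ot((P\ot P)/K)$.

\ul{(ii)}. Let $X\subseteq B$ be the image of $K$ under multiplication. By (i), $\Delta(X)$ lies in $(X\ot B)\cap(B\ot X)=X\ot X$, so $X$ is a subcoalgebra. Clearly $p$ satisfies \eqref{PC1} on $X$, and it remains to check \eqref{R1} and \eqref{R2} at $z=xy$. We have
\begin{align*}
p(z_1)\ot p(z_2)&\overset{\eqref{R1}}{=}p(x_1)E(y_1)p(y_2)_1\ot p(x_2)p(y_2)_2
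\overset{\eqref{eq:K}}{=}p(x_2)T(x_1)p(y)_1\ot p(x_3)p(y)_2\\
&\overset{\eqref{eq:eu}^{op}}{=}p(x_1)p(y)_1\ot p(x_2)p(y)_2
\overset{\eqref{R1}}{=}E(x_1)p(x_2y)_1\ot p(x_2y)_2 .
\end{align*}
Applying $h\ot h'\mapsto hS(h')$ gives $E(xy)=E(x)\epsilon(y)$. By (i), this formula may be used in either factor of $\Delta(z)$, so
\begin{equation}\label{eq:Ez}
E(z_1)\ot z_2=E(x_1)\ot x_2y,\qquad z_1\ot E(z_2)=x_1y\ot E(x_2).
\end{equation}
The first of these identities turns the preceding computation into \eqref{R1} at $z$. Together they give \eqref{R2} at $z$:
\[
p(z_1)\ot E(z_2)=p(x_1)p(y)\ot E(x_2)\overset{\eqref{R2}}{=}E(x_1)_1p(x_2y)\ot E(x_1)_2=E(z_1)_1p(z_2)\ot E(z_1)_2 .
\]

\ul{(iii)}. We show that $p_n\alpha(xy)=p_n\alpha(x)\epsilon(y)$, which is clear for $n=0$. Since $(x_1\ot y)\ot x_2\in K\ot P$ by \eqref{eq:coideal}, we obtain from \eqref{eq:Ez} and the induction hypothesis
\[
p_{n+1}\alpha(xy)=p_n\alpha(x_1y)\ot E(x_2)=p_n\alpha(x_1)\epsilon(y)\ot E(x_2)=p_{n+1}\alpha(x)\epsilon(y).
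\]
This proves the formula for $\alpha$. By Remark~\ref{re:op}, passing to $H^{op}$ flips $K$ and gives the formula for $\beta$. The other two follow from $\wt\beta=\Ss^{-1}\alpha$ and $\wt\alpha=\Ss\beta$.
\end{proof}

\subsection{The Hopf coalgebroid structure}

Let $\mu_L:K\to P$ and $\mu_R:\wt K\to P$ be the restrictions of the product of $B$. Let $\eta_L$ be as in Lemma~\ref{le:Pi}, and put $\eta_R=\Ss\eta_L\Ss^{-1}$ on $\wt C$.

\begin{theorem}\label{th:main}
For every Hopf algebra $H$ with bijective antipode over a field,
\[
(H^{par},C,\alpha,\beta,\mu_L,\eta_L,\wt C,\wt\alpha,\wt\beta,\mu_R,\eta_R,\Ss)
\]
is a Hopf coalgebroid.
\end{theorem}

\begin{proof}
\ul{Multiplications}. Axiom (BC1) is Lemma~\ref{le:Pi}(i). By Proposition~\ref{pr:product}(i), part (iii) of that proposition applies to either factor of $\Delta(xy)$. So, for $x\ot y$ in $K$ or in $\wt K$,
\begin{equation}\label{eq:colinear}
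\begin{aligned}
\lambda(xy)&=\alpha(x_1)\ot x_2y,&\qquad \rho(xy)&=xy_2\ot\beta(y_1),\\
\wt\lambda(xy)&=\wt\beta(x_2)\ot x_1y,& \wt\rho(xy)&=xy_1\ot\wt\alpha(y_2).
\end{aligned}
\end{equation}
Each of $\lambda,\wt\lambda$ commutes with each of $\rho,\wt\rho$, either by coassociativity or by (BC1) and \eqref{eq:ab}. Thus $K$ and $\wt K$ are bicomodules over both $C$ and $\wt C$, and \eqref{eq:colinear} says that $\mu_L$ and $\mu_R$ are bicolinear over both. All composites in the associative law and in (b) are therefore defined. These laws hold because each composite is a restriction of the triple product of $B$.

To obtain \eqref{eq:Tak}, apply the defining equation of $K$, followed by $\epsilon\ot I\ot\epsilon$, to the bracket in $x_1y_1\ot(x_2\ot y_2)\in B\ot K$. The rest of (BC3) holds because $B$ is a bialgebra.

\ul{The left unit}. Let $x\in P$. The relations $\wt\beta\Ss=\wt\alpha$ and $\beta\Ss=\alpha$ show that
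\begin{equation}\label{eq:composable}
x_1\ot\Ss(x_2)\in\wt K,\qquad \Ss(x_1)\ot x_2\in K .
\end{equation}
Applying Proposition~\ref{pr:product} and \eqref{eq:colinear} to the first tensor, we find that $\Pi(x)\in P$ and
\[
\alpha\Pi(x)=\beta\Pi(x)=\alpha(x),\qquad \lambda\Pi(x)=\alpha(x_1)\ot\Pi(x_2),\qquad \rho\Pi(x)=\Pi(x_1)\ot\alpha(x_2).
\]
Hence $\eta_L$ is a bicomodule map $C\to P$ with $\alpha\eta_L=\beta\eta_L=I$. The unit laws read $\Pi(x_1)x_2=x=x_2\,\Pi(\Ss^{-1}(x_1))$, which is Lemma~\ref{le:Pi}(iii). This completes (BC2). Axiom (BC4) holds because $\epsilon\Pi=\epsilon$, because $\Delta\eta_L(C)\subseteq B\ot\eta_L(C)$ by \eqref{eq:DPi}, and because $\eta_L\alpha$ and $\eta_L\beta$ fix $\eta_L(C)$ pointwise.

\ul{The right structure}. The bijections $\Ss:P\to P$ and $\Ss:C\to\wt C$ reverse comultiplications, and $\Ss$ reverses products. By \eqref{eq:ab} they carry $\alpha,\beta,\eta_L$ to $\wt\alpha,\wt\beta,\eta_R$. So they carry the left bicoalgebroid just constructed to the required right bicoalgebroid. Moreover $\wt\alpha\eta_R=\wt\beta\eta_R=I$, and $\eta_R\wt\alpha(x)=\Ss\Pi\Ss^{-1}(x)=\Ss(x_1)x_2$.

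\ul{The antipode}. The last formula, the definition of $\eta_L$ and \eqref{eq:composable} give (d). Axiom (c) follows from $\beta\Ss=\alpha$ and $\wt\beta\Ss=\wt\alpha$. Finally, \eqref{eq:ab} gives $\wt\beta\eta_L=\Ss^{-1}$ and $\wt\alpha\eta_L=\Ss$ on $C$, and $\beta\eta_R=\Ss^{-1}$ and $\alpha\eta_R=\Ss$ on $\wt C$. Using \eqref{eq:ab} once more, we obtain (a).
\end{proof}

\begin{remark}
This is the structure described in \cite[Section 6.2]{ABCQV}. The maps $\alpha,\beta,\wt\alpha,\wt\beta,\Ss$ have the same definitions. The multiplications are defined there by lifting $x\ot y\mapsto p(x)p(y)$ from the B\'alint products, and ours induce such lifts by (BC3). The element $\eta_L(c)$ is defined there as the preimage of $c_1\ot p(c_2)$ under the isomorphism $x\mapsto\alpha(x_1)\ot p(x_2)$ onto the cosmash coproduct. Our $\eta_L(c)$ is this preimage, since $\eta_L$ is left colinear and $p\eta_L=p$. The right unit is treated symmetrically.
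\end{remark}

\section{The monoidal category of regular partial comodules}\label{se:monoidal}

\subsection{The tensor product}

We identify right $P$-comodules with left ones by the coaction $v\mapsto\Ss(v_1)\ot v_0$. By Theorem~\ref{th:comod}, the category of regular partial comodules thus becomes the category of left $P$-comodules. We write their coactions as $v\mapsto v_{-1}\ot v_0$. Each of them is a $C$-bicomodule by $v\mapsto\alpha(v_{-1})\ot v_0$ and $v\mapsto v_0\ot\beta(v_{-1})$, which defines a forgetful functor $U$. The next result is a case of a theorem of B\'alint \cite[Section 2.1]{Bal}, and is easily seen inside $B$.

\begin{corollary}
The category of $H^{par}$-comodules is monoidal, and $U$ is a strict monoidal functor to the category of $C$-bicomodules with product $\sq{C}$ and unit $C$.
\end{corollary}

\begin{proof}
Let $v\ot w\in M\sq{C}N$. Applying the two $P$-coactions to the defining equation of $M\sq{C}N$ gives $(v_{-1}\ot w_{-1})\ot v_0\ot w_0\in K\ot M\ot N$. By Proposition~\ref{pr:product}(ii) and \eqref{eq:Tak}, the $B$-coaction $v\ot w\mapsto v_{-1}w_{-1}\ot v_0\ot w_0$ therefore restricts to a $P$-coaction on $M\sq{C}N$. By Proposition~\ref{pr:product}(iii), it induces the usual bicomodule structure. The map $\eta_L$ identifies the bicomodule $C$ with a left coideal of $P$. The associativity and unit constraints of bicomodules are $P$-colinear, by associativity in $B$ and by the unit laws for $\eta_L$.
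\end{proof}

\subsection{Closedness}

It is also asserted in \cite[Section 6.2]{ABCQV} that this monoidal category and the functor $U$ are closed. However, cotensor products need not be right exact. The following counterexample is a truncation of the irregular comodule found in that paper.

\begin{example}
Let $\operatorname{char}k\neq2$. Let $H$ be Sweedler's Hopf algebra, generated by a grouplike $g$ and an element $y$, with $g^2=1$, $y^2=0$, $gy=-yg$ and $\Delta(y)=1\ot y+y\ot g$. Let $D$ be the coalgebra dual to $k[t]/(t^2)$, and let $d$ be its grouplike element. For any algebra $A$, the convolution algebra $\Hom(D,A)$ is $A[t]/(t^2)$.

The element $u=\frac12(1+g)+ty$ of $\Hom(D,H)$ satisfies $\epsilon(u)=1$, $u^2=u$ and $\Delta(u)=u\ot g+1\ot(u-g)$. Hence
\[
(u\ot1)\Delta(u)=u\ot u=\Delta(u)(u\ot1).
\]
Applying $h\ot h'\mapsto hS(h')$ to the first equality and $h\ot h'\mapsto S^{-1}(h')h$ to the second gives $uS(u)=u=S^{-1}(u)u$. The displayed equalities are thus \eqref{R1} and \eqref{R2}, and $E\bar u=T\bar u=u$. As $u:D\to H$ is injective, $\bar u$ identifies $D$ with a subcoalgebra of $P$. Since $D$ is cocommutative, uniqueness of lifts shows that $\alpha$ and $\beta$ are the identity on $D$.

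Consider the epimorphism of $P$-comodules $D\to D/kd\cong kd$. We have $D\sq{C}kd=kd\ot kd$, so $-\sq{C}kd$ turns this epimorphism into a zero map with nonzero target. The same holds for $kd\sq{C}-$. Neither functor has a right adjoint. Thus neither the category of $H^{par}$-comodules nor that of $C$-bicomodules is closed, on either side.
\end{example}

The assertion is valid in exactly the following case.

\begin{proposition}
The categories of $H^{par}$-comodules and of $C$-bicomodules are both closed monoidal if and only if $C$ is cosemisimple. In that case $U$ is a closed functor in the sense of \cite{EK}.
\end{proposition}

\begin{proof}
If $C$ is cosemisimple, then $\sq{C}$ is exact and preserves direct sums in each variable. Both categories are categories of comodules over a coalgebra, so the special adjoint functor theorem provides the right adjoints. Like any monoidal functor between closed monoidal categories, $U$ is then closed, through the canonical maps $U[M,N]\to[UM,UN]$. This notion does not require these maps to be invertible.

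Conversely, suppose that the category of bicomodules is closed, so that $\sq{C}$ is exact on it. For left $C$-comodules $V$ and $W$ with $V$ finite dimensional,
\[
(C\ot V^*)\sq{C}(W\ot C)\cong C\ot\Hom^C(V,W)\ot C .
\]
Hence every such $V$ is projective, and $C$ is cosemisimple.
\end{proof}

Reversing arrows turns right adjoints into left adjoints, and in this form closedness survives for every $C$. Some finiteness condition is needed already for $H=k$.

\begin{proposition}
Let $M$ be a finite dimensional $H^{par}$-comodule. The functors $-\sq{C}M$ and $M\sq{C}-$ have left adjoints, both on $H^{par}$-comodules and on $C$-bicomodules, and $U$ preserves these adjunctions.
\end{proposition}

\begin{proof}
By Remark~\ref{re:op} it suffices to treat $-\sq{C}M$. Choose a basis $m^i$ of $M$, with dual basis $\xi^i$ and coaction $m^i\mapsto\sum_j a^{ij}\ot m^j$. Give $M^*$ the coaction $\xi^j\mapsto\sum_i\Ss(a^{ij})\ot\xi^i$. For a bicomodule $N$, let $Q(N)$ be the largest quotient of $N\ot M^*$ for which
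\[
\iota:N\to Q(N)\ot M,\qquad w\mapsto\textstyle\sum_j[w\ot\xi^j]\ot m^j,
\]
is right $C$-colinear. This is Takeuchi's cohom \cite{Tak}. It inherits the left $C$-coaction of $N$ and the right $C$-coaction of $M^*$. The bijection $\Hom(N\ot M^*,X)\cong\Hom(N,X\ot M)$ restricts to an adjunction $Q\dashv-\sq{C}M$ on bicomodules, with unit $\iota$ and counit given by evaluation. We lift this adjunction to $P$-comodules.

If $N$ is a $P$-comodule, then by \eqref{eq:ab} the relations defining $Q(N)$ read
\begin{equation}\label{eq:Q}
\wt\alpha(w_{-1})\ot[w_0\ot\xi^j]=\textstyle\sum_i\wt\alpha(a^{ij})\ot[w\ot\xi^i]=\wt\beta(\xi^j_{-1})\ot[w\ot\xi^j_0].
\end{equation}
Hence $(w_{-1}\ot\xi_{-1})\ot[w_0\ot\xi_0]\in\wt K\ot Q(N)$ for $w\in N$ and $\xi\in M^*$. By Proposition~\ref{pr:product} and the mirror image of \eqref{eq:Tak}, the $B$-coaction of $N\ot M^*$ descends to a $P$-coaction on $Q(N)$, which induces the given bicomodule structure.

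The unit is $P$-colinear: by axiom (d), \eqref{eq:Q} and a unit law for $\eta_R$, the coaction sends $\iota(w)$ to
\[
\sum_{i,j}w_{-1}\,\eta_R\wt\alpha(a^{ij})\ot[w_0\ot\xi^i]\ot m^j=w_{-2}\,\eta_R\wt\alpha(w_{-1})\ot\iota(w_0)=w_{-1}\ot\iota(w_0).
\]
For the counit, let $X$ be a $P$-comodule and $s=\sum_i v^i\ot m^i\in X\sq{C}M$, so that $\sum_i v^i\ot\alpha(a^{ij})=v^j_0\ot\beta(v^j_{-1})$. Evaluation sends $[s\ot\xi^j]$ to $v^j$. If we coact first and then evaluate, we obtain
\[
\sum_i v^i_{-1}\,\eta_L\alpha(a^{ij})\ot v^i_0=v^j_{-1}\,\eta_L\beta(v^j_{-2})\ot v^j_0=v^j_{-1}\ot v^j_0 .
\]
So the counit is $P$-colinear as well.
\end{proof}

\end{document}
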